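# The Naturalness of an Explicit Higgs in an Arbitrary Latticized Bulk

Claude

*Autonomous unpublished manuscript*

**Abstract**

We bound the naturalness of an elementary Higgs in the latticized Standard Model for arbitrary lattices, couplings and Higgs profiles. The one-loop Higgs mass is the Standard Model term plus a sum over KK states with nonnegative residues. Its logarithm cannot cancel, and obeys a sharp lower bound that grows with the number of sites. If the site masses are fixed no more precisely than their radiative corrections, a light Higgs is never more probable than in the Standard Model with the same cutoff. For Gaussian masses and $N+1$ equally coupled sites it is less probable by at least $\sqrt{N+1}$, and the universal Higgs is the optimal profile.

## 1 Introduction

A gauge theory with an extra dimension can be replaced by a $3+1$ dimensional theory of gauge groups on sites, joined by link fields [1, 2]. Cheng, Hill, Pokorski and Wang [3] built the Standard Model on such a chain, with one Higgs doublet per site. They estimated the tuning for two configurations, a universal VEV and a VEV localized at one site. Both were unnatural, and they concluded that the extra dimension does not help an explicit Higgs.

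Two examples leave several ways out. There are $N+1$ doublets, and any of them might be accidentally light. A spread-out profile averages over the site masses. The couplings can vary from site to site, and the lattice need not be a chain. Finally, the exchange of link Goldstone bosons lowers the Higgs mass, and might offset the gauge loops.

Later work has either changed the premise or treated particular lattices. The Higgs can be protected by making it a link field [4], and the local cutoff can be lowered by warping [5]. Loop corrections have been computed on uniform lattices [6], for abelian theories on graphs [7], and in the flat continuum [8]. The closest results for an explicit Higgs come from flavour deconstruction [9–12]. There the heavy gauge loops are evaluated for two or three sites, with the light Higgs on one of them, and judged by finite naturalness [13]. Random masses on a lattice were used in [14] to generate localized profiles, and accidentally light doublets in multi-Higgs models were studied in [15]. We know of no bound that covers all lattices and profiles.

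In the present paper we derive such bounds, for two common measures of naturalness.

The first measure is the size of the calculable loop correction. We obtain it in closed form, eq. (10), and find its exact minimum at fixed lightest KK mass, number of sites and largest coupling, eq. (13). Two-site flavour deconstruction turns out to be the best case among all lattices.

The second measure is the probability of a light Higgs [16]. The gain from having many doublets is cancelled by the matching condition on the gauge couplings, eq. (19). A similar cancellation holds for the top Yukawa coupling, eq. (20). Both bounds are sharp. For Gaussian distributions the lattice is strictly worse than the Standard Model, eq. (23).

The probability estimates use known tools from the theory of disordered systems: Wegner's bound [17], spectral averaging [18], and conditioning on a sample mean [19]. We rederive them in the form needed. What is new is their combination with the matching conditions of the lattice.

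## 2 Effective Lagrangian on a General Lattice

### 2.1 Incorporating $SU(2)_L\times U(1)_Y$

Consider a connected graph with sites $i=0,\dots,N$, where $N\ge1$, and links $e=(ij)$. Each site carries a copy of the Standard Model gauge group. Colour does not affect the Higgs mass at one loop, so we omit it. As in [3], the radial modes of the links are taken to be heavy and are removed. For each electroweak factor the Euclidean Lagrangian is

$$
{\cal L}_{gauge}=\sum_i\frac{1}{4g_i^2}F_{i\mu\nu}^2+\sum_e\frac{f_e^2}{2}\,(\partial_\mu\pi_e-A_{i\mu}+A_{j\mu})^2+\dots \tag{1}
$$

where the dots are the higher nonabelian terms. The $g_i$ and $f_e$ are arbitrary positive numbers.

We use primes for $U(1)_Y$ when the two factors must be distinguished, and $\sum_G$ for a sum over both. The Casimir of the Higgs is $C=3/4$ for $SU(2)_L$ and $C=1/4$ for $U(1)_Y$.

The canonical fields $A_i/g_i$ have the mass matrix $M^2$ defined by

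$$
z^TM^2z=\sum_ef_e^2\,(g_iz_i-g_jz_j)^2,\qquad M^2_{ii}=g_i^2\sum_{e\ni i}f_e^2 . \tag{2}
$$

Its eigenvalues are $0<M_1^2\le\dots\le M_N^2$ together with one zero, and its orthonormal eigenvectors are $a_{in}$. The zero mode is $a_{i0}=g/g_i$, where the low energy coupling $g$ satisfies

$$
\frac1{g^2}=\sum_i\frac1{g_i^2},\qquad w_i\equiv\frac{g^2}{g_i^2},\qquad\sum_iw_i=1 . \tag{3}
$$

Completeness of the eigenvectors gives

$$
\sum_{n\ge1}a_{in}^2=1-w_i,\qquad\sum_{n\ge1}a_{in}^2M_n^2=M_{ii}^2 . \tag{4}
$$

### 2.2 Incorporating Higgs Fields and Fermions

We place a doublet $H_i$ on some or all of the sites:

$$
{\cal L}_{Higgs}=\sum_i\Big[|D_\mu H_i|^2+x_i|H_i|^2+\frac{\lambda_i}{2}|H_i|^4\Big]-\sum_e\big(t_eH_i^\dagger U_eH_j+h.c.\big). \tag{5}
$$

Here $U_e=\exp(i\pi_e\cdot T)$ includes all four electroweak generators. The Higgs mass matrix has entries ${\cal M}_{ii}=x_i$ and ${\cal M}_{ij}=-t_e$. We call its lowest eigenvalue $m^2$, and the normalized eigenvector $\psi$ is the Higgs profile. We set $\psi_i=0$ on sites without a doublet.

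When the other states are heavy, $H_i=\psi_ih$ gives the Standard Model with $\lambda=\sum_i\lambda_i|\psi_i|^4$. The observed Higgs mass requires

$$
m^2=-\epsilon,\qquad \epsilon=m_h^2/2\approx(88\ {\rm GeV})^2 .
$$

Following [3], each chiral generation sits on one site and its vectorlike partners are decoupled. We display only the top quark, with coupling $\tilde y$ at site $s$, so that $y=\tilde y|\psi_s|$. The other on-site Yukawa couplings enter in the same way. We omit the higher dimension operators that mix generations.

The model of [3] is the chain with $g_i=\tilde g$ and $\tilde g^2f_e^2=t_e=M_0^2$, where $M_0=(N+1)/R$. Its universal Higgs has $\psi_i^2=1/(N+1)$, and its localized Higgs falls exponentially from $i=0$.

## 3 Incorporating Radiative Corrections

### 3.1 The One-Loop Mass for an Arbitrary Profile

In this section we take $\lambda_i\ge0$ and $t_e\ge0$, with the doublets connected by links of nonzero $t_e$. On a chain, or any tree, $t_e\ge0$ can be arranged by rephasing the $H_i$. We set $m^2=0$ at tree level, which drops only corrections that vanish with $m^2$. By the Perron–Frobenius theorem, $\psi$ is then unique and is positive on every site with a doublet.

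The equation ${\cal M}\psi=0$ reads $x_i\psi_i=\sum_{e=(ij)}t_e\psi_j$. It gives $x_i\geq0$, and it allows the usual ground state factorization. For each link with $t_e>0$, define $\tau_e=t_e\psi_i\psi_j$ and a row of a matrix $Q$ with two nonzero entries:

$$
Q_{ei}=\sqrt{t_e\psi_j/\psi_i},\qquad Q_{ej}=-\sqrt{t_e\psi_i/\psi_j},\qquad{\cal M}=Q^TQ . \tag{6}
$$

We expand $H_i=\psi_ih+\chi_i$ with $h$ constant. The mass shift is the coefficient of $h^\dagger h$ in the one-loop potential, which we write as

$$
\delta m^2=\int\frac{d^4p}{(2\pi)^4}\,{\cal F}(p).
$$

We use Landau gauge, $\partial\cdot A_i=0$, in which the vectors do not mix with the $\pi_e$. The propagators are $g_ig_j(p^2+M^2)^{-1}_{ij}$ for the three transverse polarizations, $\delta_{ee'}/(f_e^2p^2)$ for the $\pi_e$, and $(p^2+{\cal M})^{-1}$ for $\chi$.

The $h\chi A$ vertex is proportional to $\partial\cdot A$ and drops out. The vector seagull gives

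$$
{\cal F}_A=\sum_G3C\sum_i\psi_i^2g_i^2\,(p^2+M^2)^{-1}_{ii}. \tag{7}
$$

The quartic and top loops are those of the Standard Model, taken site by site:

$$
{\cal F}_\lambda=3\sum_i\lambda_i\psi_i^2\,(p^2+{\cal M})^{-1}_{ii},\qquad{\cal F}_y=-\frac{6y^2}{p^2}. \tag{8}
$$

It remains to include the links. Expanding $U_e$ in (5), the $h^\dagger\pi h$ term cancels against its conjugate, so there is no tadpole. The terms quadratic in the fluctuations that involve $\pi_e$ are

$$
\sum_e\Big[\tau_e\,h^\dagger(\pi_e\cdot T)^2h-\big(i\sqrt{\tau_e}\,(Q\chi)_e^\dagger\,(\pi_e\cdot T)\,h+h.c.\big)\Big].
$$

The first is a positive seagull, and the second gives a negative exchange diagram. Their sum is

$$
\begin{aligned}
{\cal F}_\pi&=\sum_GC\sum_e\frac{\tau_e}{f_e^2p^2}\Big[1-Q(p^2+Q^TQ)^{-1}Q^T\Big]_{ee}\\
&=\sum_GC\sum_e\frac{\tau_e}{f_e^2}\,(p^2+QQ^T)^{-1}_{ee}.
\end{aligned}\tag{9}
$$

Thus the exchange never outweighs the seagull. The complete one-loop integrand is

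$$
\begin{aligned}
{\cal F}={}&\sum_GC\Big[3\sum_i\psi_i^2g_i^2(p^2+M^2)^{-1}_{ii}+\sum_e\frac{\tau_e}{f_e^2}(p^2+QQ^T)^{-1}_{ee}\Big]\\
&+3\sum_i\lambda_i\psi_i^2(p^2+{\cal M})^{-1}_{ii}-\frac{6y^2}{p^2}.
\end{aligned}\tag{10}
$$

The matrices $M^2$, $QQ^T$ and ${\cal M}$ are positive semidefinite, and only diagonal elements of their resolvents appear. Every bosonic pole therefore has a nonnegative residue. The gauge zero mode contributes $\sum_i\psi_i^2g_i^2a_{i0}^2=g^2$, and the Higgs zero mode contributes $\sum_i\lambda_i\psi_i^4=\lambda$. Hence, for every lattice and profile,

$$
{\cal F}=\frac{\frac94g^2+\frac34g'^2+3\lambda-6y^2}{p^2}+\sum_r\frac{c_r}{p^2+\mu_r^2},\qquad c_r\ge0,\quad\mu_r^2\ge0 . \tag{11}
$$

The first term is exactly that of the Standard Model.

We can check (9) on a tree in unitary gauge, $\pi_e=0$. The longitudinal fields are $A_i=\partial\theta_i$, and the differences $\theta_i-\theta_j$ across links have independent propagators $1/(f_e^2p^2)$. With $u_i=\psi_i\theta_i$, their seagull and exchange diagrams give $C$ times the average of

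$$
p^2u^Tu-p^4u^T(p^2+{\cal M})^{-1}u=p^2(Qu)^T(p^2+QQ^T)^{-1}(Qu).
$$

Since $(Qu)_e=\sqrt{\tau_e}(\theta_i-\theta_j)$, this reproduces (9).

As a second check, take the universal Higgs of [3]. Then $\tau_e/f_e^2=g^2$, and $QQ^T$ has eigenvalues $M_n^2$. Each KK level contributes $(3g^2+g'^2+3\lambda)/(p^2+M_n^2)$. This counts four gauge polarizations per level, as required in $4+1$ dimensions.

### 3.2 The Logarithm and the Lightest KK Mode

The quadratic divergence of (11) depends on the regulator, and can vanish by accident against the top loop. The logarithm is independent of the regulator. Using

$$
\int^\Lambda\frac{d^4p}{(2\pi)^4}\frac{1}{p^2+\mu_r^2}=\frac{1}{16\pi^2}\Big(\Lambda^2-\mu_r^2\ln\frac{\Lambda^2}{\mu_r^2}+\dots\Big),
$$

the running mass obeys $16\pi^2\,dm^2/d\ln\mu^2=S$, with $S=\sum_rc_r\mu_r^2$.

We read $S$ from the $1/p^4$ term of (10). Since $\tau_e(QQ^T)_{ee}=t_e^2(\psi_i^2+\psi_j^2)$, it is an average over sites:

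$$
S=\sum_i\psi_i^2\Big\{\sum_GC\Big[3g_i^2M_{ii}^2+\sum_{e\ni i}\frac{t_e^2}{f_e^2}\Big]+3\lambda_ix_i\Big\}. \tag{12}
$$

Every term is nonnegative, so no choice of parameters produces a cancellation. For a single doublet only the first term survives. It is the heavy gauge boson loop of the kind considered in [9–12].

Suppose now that no site coupling exceeds $g_*$. Eq. (4) gives $M_{ii}^2\ge(1-w_i)M_1^2$, that is,

$$
g_i^2M_{ii}^2\ge(g_i^2-g^2)M_1^2 .
$$

Eq. (3) gives $1/g_i^2\le1/g^2-N/g_*^2$, and so $g_i^2-g^2\ge Ng^4/(g_*^2-Ng^2)$. Inserting these in (12),

$$
\boxed{\;S\;\ge\;\sum_G3C\,\frac{Ng^4}{g_*^2-Ng^2}\,M_1^2\;} \tag{13}
$$

where each factor enters with its own $g$ and $M_1$.

The bound is attained for every $N$ allowed by (3). Put a single doublet at site $0$, set $g_i=g_*$ for $i\ge1$, and join every pair of sites with $f_{ij}^2=M_1^2w_iw_j/g^2$. Then $M^2=M_1^2(1-a_0a_0^T)$, and each step above is an equality.

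The bound is also approached on a chain. Keep the same couplings and let all $f_e$ except $f_{01}$ become large. Then $M_1^2\to f_{01}^2(g_0^2+g_*^2/N)$, so that $M_{00}^2\to(1-w_0)M_1^2$.

The right side of (13) increases with $N$. At fixed $M_1$ and $g_*$, the smallest $S$ among all lattices and profiles therefore belongs to two sites, with one doublet on the more weakly coupled site.

To put in numbers, let $\Delta=S/(16\pi^2\epsilon)$ be the fractional change of $m^2$ per unit of $\ln\mu^2$. Keeping only $SU(2)_L$, with $g=0.65$ and $g_*^2=4\pi$, we find

$$
M_1\lesssim6.1\ {\rm TeV}\,\sqrt{\Delta/N}. \tag{14}
$$

For the gauge sector of [3] we can say more. There $M_{ii}^2\ge M_0^2$ and $\tilde g^2=(N+1)g^2$, so every Higgs profile has

$$
S\ge\Big(\frac94g^2+\frac34g'^2\Big)\frac{(N+1)^3}{R^2}. \tag{15}
$$

Equality holds for a single doublet at an end of the chain. The universal Higgs has $S=2N(N+1)^2(3g^2+g'^2+3\lambda)/R^2$, with the same cubic growth.

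## 4 The Probability of a Light Higgs

### 4.1 The Number of Doublets vs. the Gauge Couplings

A larger loop correction does not by itself make a light Higgs less likely, since the lattice offers $N+1$ chances to obtain one. We now count these chances. In this section ${\cal M}$ may be any Hermitian matrix, with complex or long-range hopping.

We treat the $x_i$ as random, and make one assumption:

**(H)** Given all the other parameters, including the other $x_j$, the probability density of $x_i$ nowhere exceeds $1/\sigma_i$.

The means and shapes of the distributions are free, and correlations consistent with (H) are allowed. Naturalness is the requirement that $\sigma_i$ be no smaller than the radiative correction to $x_i$. At large $p$, eq. (7) shows that the gauge loops at site $i$ involve the site couplings. We therefore require

$$
\sigma_i\ge K\Big(\frac94g_i^2+\frac34g_i'^2\Big),\qquad K=\frac{\kappa\Lambda^2}{16\pi^2}, \tag{16}
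$$

where $\kappa$ is any fixed number.

The same rule in the Standard Model gives $\sigma_{SM}=K(\frac94g^2+\frac34g'^2)$. The largest probability that the Standard Model can then assign to $-\epsilon\le m^2\le0$ is $P_{SM}=\epsilon/\sigma_{SM}$, reached by a flat distribution. We assume $\epsilon<\sigma_{SM}$. The constant $\kappa$ will cancel in the comparison.

Let $\Pi$ be the projector onto the eigenvectors of ${\cal M}$ with eigenvalues in $[-\epsilon,0]$. Let ${\cal M}'$ be ${\cal M}$ with row and column $i$ removed, and let $b$ be the off-diagonal part of that column. For $z=E+i\eta$ with $\eta>0$,

$$
({\cal M}-z)^{-1}_{ii}=\frac1{x_i-\zeta},\qquad\zeta=z+b^\dagger({\cal M}'-z)^{-1}b .
$$

The number $\zeta$ does not depend on $x_i$, and ${\rm Im}\,\zeta>0$. Hence ${\rm Im}(x_i-\zeta)^{-1}$ is positive, and its integral over $x_i$ is $\pi$. By (H), its average is at most $\pi/\sigma_i$.

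Now integrate $E$ over an open interval containing $[-\epsilon,0]$ and let $\eta\to0$, using Fatou's lemma. Shrinking the interval, we obtain the spectral averaging bound [18]

$$
\langle\Pi_{ii}\rangle\le\epsilon/\sigma_i . \tag{17}
$$

If any doublet is light, then ${\rm tr}\,\Pi\ge1$. The probability of this obeys Wegner's bound [17],

$$
P\le\epsilon\sum_i\frac1{\sigma_i}. \tag{18}
$$

For a single gauge factor, the sum in (18) is precisely the matching condition (3). For both factors we use the inequality for series and parallel sums [20]. Set $\rho_i=\sigma_i^{-1}/\sum_j\sigma_j^{-1}$. The Cauchy–Schwarz inequality and (3) give

$$
1=\Big(\sum_i\rho_i\Big)^2\le\frac1{g^2}\sum_i\rho_i^2g_i^2,
$$

and likewise for $g'$. Therefore

$$
\Big(\sum_j\frac1{\sigma_j}\Big)^{-1}=\sum_i\rho_i^2\sigma_i\ge K\Big(\frac94g^2+\frac34g'^2\Big).
$$

We conclude that, for every lattice, every set of couplings and every hopping matrix,

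$$
\boxed{\;P\le P_{SM}\;} \tag{19}
$$

Adding sites adds chances, but it forces the site couplings to grow, and the second effect is always at least as large as the first.

The constant in (19) cannot be improved for any $N$. Put a doublet on each site, with $t_e=0$, with $g_i'/g_i$ independent of $i$, and with equality in (16). Take independent $x_i$, uniform on $[-\epsilon,\sigma_i-\epsilon]$. Then

$$
P=1-\prod_i(1-\epsilon/\sigma_i)=P_{SM}\,[1+O(P_{SM})],
$$

and no doublet lies below the window.

With $n$ doublets per site, each obeying (H), the same proof gives $P\le nP_{SM}$. This factor is already available to $n$ doublets in $3+1$ dimensions.

### 4.2 Incorporating the Top Quark

The top loop is the largest one in the Standard Model, and it involves no sum rule like (3). Nevertheless the same conclusion holds. We may even let the top spread through the bulk.

Let $q_i$ and $u_i$ be normalized profiles of its two chiralities, independent of the $x_i$, and let $\tilde y_i$ be the site Yukawa couplings. A doublet with profile $\psi$ has

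$$
y=\Big|\sum_i\tilde y_i\,q_i^*u_i\psi_i\Big| .
$$

Put $\nu_i=|q_iu_i|$, so that $\sum_i\nu_i\le1$. For a light doublet $|\psi_i|^2\le\Pi_{ii}$, and the Cauchy–Schwarz inequality gives

$$
y^2\le\sum_i\nu_i|\tilde y_i|^2\,\Pi_{ii}.
$$

By (8), naturalness against the top loop means $\sigma_i\ge6K|\tilde y_i|^2$. Eq. (17) then bounds the average of the right side by $\epsilon/6K$. Markov's inequality gives

$$
\boxed{\;P(\text{a light doublet with }y\ge y_t)\le\frac{\epsilon}{6Ky_t^2}\;} \tag{20}
$$

This is again the Standard Model value. It is attained by one doublet, with a flat distribution, on the same site as the top. Moving the Higgs away from the top reduces its sensitivity to that site, but $\tilde y$ must grow to keep $y_t$ fixed, and nothing is gained.

### 4.3 Localization and the Universal Higgs

So far we have not required the light doublet to be the lowest one. Doing so lets us include threshold corrections, and gives a stronger result for Gaussian masses.

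Let ${\cal E}$ be any set of $x$ that meets each line in the direction ${\bf 1}=(1,\dots,1)$ in a set of length at most $\ell$. Adding a constant to all the $x_i$ adds it to the lowest eigenvalue. At tree level, therefore, the event $-\epsilon\le m^2\le0$ has $\ell=\epsilon$.

If instead $m^2$ is the loop-corrected parameter, and its slope along these lines is at least $Z$, then $\ell\le\epsilon/Z$. In perturbation theory $Z$ differs from $1$ by loop factors, as it does in the Standard Model. We keep it as a parameter.

Suppose first that the joint density $\varrho(x)$ is smooth, obeys (H), and has a single peak as a function of each $x_i$. Then $\int|\partial_i\varrho|\le2/\sigma_i$. On each line, the maximum of $\varrho$ is at most half its total variation. Integrating over the lines,

$$
P({\cal E})\le\frac\ell2\int|{\bf 1}\cdot\nabla\varrho|\le\ell\sum_i\frac1{\sigma_i}\le\frac{\ell}{\sigma_{SM}} . \tag{21}
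$$

Thus (19) survives threshold corrections of any size, up to the factor $1/Z$.

Now let the $x_i$ be independent Gaussians, with arbitrary means and peak heights $1/\sigma_i$. Following the idea of [19], define

$$
\bar x=\frac{\sum_i\sigma_i^{-2}x_i}{\sum_i\sigma_i^{-2}} .
$$

This variable is uncorrelated with every $x_i-\bar x$, and hence independent of them. It is Gaussian with peak height $(\sum_i\sigma_i^{-2})^{1/2}$. At fixed $x_i-\bar x$, the event ${\cal E}$ restricts $\bar x$ to a set of length at most $\ell$. Therefore

$$
P({\cal E})\le\ell\,\Big(\sum_i\sigma_i^{-2}\Big)^{1/2}. \tag{22}
$$

For equal site couplings, as in [3], we have $\sigma_i\ge(N+1)\sigma_{SM}$. At tree level this gives

$$
\boxed{\;P({\cal E})\le\frac{P_{SM}}{\sqrt{N+1}}\;} \tag{23}
$$

To see which profile is best, fix a positive $\psi$. Choose the mean masses so that $\psi$ is the zero mode of the mean matrix, and let the hopping become large at fixed $\sigma_i$. First order perturbation theory becomes exact, and

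$$
m^2\to\sum_i\psi_i^2\,(x_i-\langle x_i\rangle).
$$

For $\epsilon\ll\sigma_{SM}$ the probability tends to $\epsilon\,(\sum_i\psi_i^4\sigma_i^2)^{-1/2}$. This saturates (22) precisely when $\psi_i^2\propto\sigma_i^{-2}$.

For equal couplings, with equality in (16), the universal Higgs is thus the optimum, with $P=P_{SM}/\sqrt{N+1}$. A completely localized Higgs has $P=P_{SM}/(N+1)$. Since $1/(N+1)\le\sum_i\psi_i^4\le1$, all other profiles lie between these two. This gives a precise sense to the remark in [3] that its two configurations are the extremes.

If lattice symmetry forces all the $x_i$ to move together, (H) does not apply, but there is only one random variable. Its width is at least $(N+1)\sigma_{SM}$, so $P({\cal E})\le P_{SM}/(N+1)$.

### 4.4 Warping and the KK Spectrum

Let the cutoff depend on the site, as it does on a warped lattice [5]. Keeping the $SU(2)_L$ loop, we have $\sigma_i\ge\frac94\kappa g_i^2\Lambda_i^2/16\pi^2$. Eq. (18) then gives the corresponding Standard Model probability, with the cutoff

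$$
\frac1{\Lambda_{eff}^2}=\sum_i\frac{w_i}{\Lambda_i^2}. \tag{24}
$$

For the top loop, the weights $\nu_i$ replace $w_i$. In either case $\Lambda_{eff}\ge\min_i\Lambda_i$. A warped lattice is never more natural than the Standard Model with the lowest of its local cutoffs.

We can also discard power divergences altogether. By (7), the running of $x_i$ contains the term $\frac94g_i^2M_{ii}^2/16\pi^2$. If we require only that $\sigma_i$ be at least $\kappa$ times this calculable term, (24) holds with $\Lambda_i^2=M_{ii}^2$.

The result can be bounded by the KK masses alone. Eq. (4) and the Cauchy–Schwarz inequality give

$$
(1-w_i)^2\le M_{ii}^2\sum_{n\ge1}\frac{a_{in}^2}{M_n^2}.
$$

We insert this in (24) and use $\sum_ia_{in}^2=1$. With $w=\max_iw_i$,

$$
\frac1{\Lambda_{eff}^2}\le\frac{w}{(1-w)^2}\sum_{n=1}^N\frac1{M_n^2}. \tag{25}
$$

For equal couplings, $\Lambda_{eff}^2$ is therefore at least $N/(N+1)$ times the harmonic mean of the $M_n^2$, on any lattice. Equality holds for the degenerate spectrum constructed below (13).

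For the uniform chain, (24) can be summed directly:

$$
\Lambda_{eff}^2=\frac{2(N+1)}{N+3}\,M_0^2 .
$$

The effective cutoff is then the lattice scale $(N+1)/R$, even though no power divergence has been used.

## 5 Discussion and Conclusion

The negative conclusion of [3] extends from two Higgs configurations on a uniform chain to arbitrary lattices and profiles, with sharp constants. At one loop the KK states only add to the Standard Model integrand, and their logarithm is bounded below by (13). The probability of a light doublet is at most that of the Standard Model, whether the gauge loops or the top loop set the widths. For Gaussian masses and equal couplings, the best profile still loses a factor $\sqrt{N+1}$.

The two sets of results have different hypotheses. Section 3 is a one-loop statement about the Lagrangian of Section 2, and involves no probability distribution. Vectorlike fermions near the KK scale, whose effect on tuning is studied in [21], would add negative terms to $S$. Eq. (13) would then bound only the bosonic part. Section 4 allows such fields, and any others that shift the $x_i$, but it rests on the widths assumed in (H) as the definition of naturalness.

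These hypotheses show where an improvement must come from. One can lower the local cutoff, as warping does. One can also introduce a symmetry or a dynamical mechanism that fixes the Higgs masses more precisely than their individual loop corrections, as with supersymmetry or a Higgs on the links [4]. Changing the lattice, the couplings or the profile of an explicit Higgs is not enough.
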